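\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper, margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\D{{\mathcal D}}
\newcommand{\tn}{\widetilde{\nabla}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title[Grushin Riesz transforms]{An elementary proof of dimension free bounds\\
for the Grushin Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz transforms, Grushin operator, Poisson semigroup, bilinear estimate.}
\subjclass{42B20, 42C10, 35H20.}

\begin{abstract}
We give a short proof of the theorem of Sanjay and Thangavelu that the vector of
Riesz transforms of the Grushin operator on $\R^n\times\R$ has $L^p$ norm bounded
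uniformly in $n$, for every $1<p<\infty$. The proof rests on integration by parts
and the chain rule, and it assumes no $L^p$ estimate for any singular integral.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=-\Delta_\xi-|\xi|^2\partial_\eta^2$ be the Grushin operator on
$\R^n\times\R$. The partial Fourier transform
$$f^\lambda(\xi)=\int_\R f(\xi,\eta)e^{i\lambda\eta}\,d\eta$$
turns $G$ into the Hermite operator $H(\lambda)=-\Delta+\lambda^2|\xi|^2$, whose
creation and annihilation operators are
$$A_j(\lambda)=-\frac{\partial}{\partial\xi_j}+\lambda\xi_j,\qquad
A_j(\lambda)^*=\frac{\partial}{\partial\xi_j}+\lambda\xi_j,\qquad j=1,\dots,n.$$
The Riesz transforms of $G$ are the operators given on $L^2(\R^{n+1})$ by
$$(R_jf)^\lambda=A_j(\lambda)H(\lambda)^{-1/2}f^\lambda,\qquad
(R_j^*f)^\lambda=A_j(\lambda)^*H(\lambda)^{-1/2}f^\lambda .$$
(The star in $R_j^*$ is only a label.) For their $L^p$ theory in a fixed dimension
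see \cite{JST,RS}. We are concerned with the vector
$\mathcal R=(R_1,\dots,R_n,R_1^*,\dots,R_n^*)$, measured in the Euclidean norm of
$\C^{2n}$. Sanjay and Thangavelu \cite{ST} showed that its $L^p$ norm is bounded
by a constant depending on $p$ alone. The purpose of this note is to give an
elementary proof of their theorem, in the following form.

\begin{thm}\label{main}
Let $1<p<\infty$ and $q=p/(p-1)$. For all $n\ge1$ and $f\in L^p(\R^n\times\R)$,
$$\|\mathcal Rf\|_p\le C\,(p+q)\Big(1+\frac{p+q}{n}\Big)\|f\|_p ,$$
where $C$ is an absolute constant. In particular
$\|\mathcal Rf\|_p\le C_p\|f\|_p$ with $C_p$ independent of $n$.
\end{thm}

The first result of this kind is Stein's theorem \cite{St} on the Euclidean Riesz
transforms. Its analogue on the Heisenberg group is due to Coulhon, M\"uller and
Zienkiewicz \cite{CMZ}, and Lust-Piquard \cite{LP} gave another proof. The argument
of \cite{ST} adapts the method of rotations of the last two papers. It needs the
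$L^p$ boundedness of the Hilbert transform along a parabola, transference from the
Heisenberg group, and dimension free moment estimates for derivatives of the
Heisenberg heat kernel. Recently Ouyang, Spector and Stockdale \cite{OSS} obtained a
dimension free weak type $(1,1)$ bound in $\R^n$ from an obstacle problem. Mao, Wang
and Zhang \cite{MWZ} extended it to all stratified groups, which gives uniform
bounds there for $1<p\le2$. They also showed that no bound uniform over these groups
exists when $p>2$.

Our proof treats all $p$ at once and uses none of these results. It follows the
duality scheme of Dragi\v{c}evi\'c and Volberg \cite{DV1,DV2}, in which a Riesz
transform is paired with a test function and estimated by a bilinear inequality for
Poisson integrals. They prove the inequality with the Bellman function of Nazarov
and Treil \cite{NT}. For the Hermite operator they also need a spectral multiplier
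theorem, because the semigroup does not commute with the derivatives. The work
closest to our representation formula is that of Ba\~nuelos, Baudoin and Chen
\cite{BBC}. They use martingale transforms of Gundy--Varopoulos type to bound, one
component at a time, the operator formed by the first two terms of \eqref{rep1}
below. On the Heisenberg group they deduce an estimate for the commutator of a
complex horizontal derivative with the square root of the sub-Laplacian.

Two observations make the present argument short. The first is that the failure of
commutation produces just one more term of the same form, in which $f$ is replaced
by $\partial_\eta G^{-1}f$ (Proposition \ref{rep}). The second is that the bilinear
inequality can be proved by truncating the Poisson integrals at each level and
integrating over the levels (Proposition \ref{bil}). This allows a divergence in the
inequality at no cost in the dimension, since only an $L^2$ bound for it is needed.
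Integrating a simple inequality over a scale parameter is a known device for
martingales, see \cite{Os}, and locality is also combined with an $L^2$ bound in
\cite{OSS}.

\section{Riesz transforms and the Grushin gradient}

We write $x=(\xi,\eta)$ and denote by $\langle\cdot,\cdot\rangle$ the inner product
of scalar or vector valued functions in $L^2(\R^{n+1})$. Put
$$T=\frac{\partial}{\partial\eta},\qquad X_j=\frac{\partial}{\partial\xi_j},\qquad
X_{n+j}=\xi_jT,\qquad j=1,\dots,n.$$
These real vector fields are skew-symmetric, and $G=-\sum_{k=1}^{2n}X_k^2$. We have
\begin{equation}\label{comm}
[X_j,X_{n+j}]=T,\qquad j=1,\dots,n,
\end{equation}
and all other pairs among $T,X_1,\dots,X_{2n}$ commute. For a scalar function $f$
and a $\C^{2n}$-valued function $h$, let
$$\nabla f=(X_1f,\dots,X_{2n}f),\qquad \dv h=\sum_{k=1}^{2n}X_kh_k,$$
so that $\langle\nabla f,h\rangle=-\langle f,\dv h\rangle$. Scalar operators act on
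vectors componentwise, and $|\nabla h|^2=\sum_{k,l}|X_kh_l|^2$. Since
$(iTf)^\lambda=\lambda f^\lambda$, we have $R_j=(-X_j+iX_{n+j})G^{-1/2}$ and
$R_j^*=(X_j+iX_{n+j})G^{-1/2}$. By the parallelogram law,
\begin{equation}\label{grad}
|\mathcal Rf|=\sqrt2\,|\nabla G^{-1/2}f| .
\end{equation}
In particular $\|\mathcal Rf\|_2=\sqrt2\,\|f\|_2$.

We shall work in the space $\D$ of Schwartz functions $f$ on $\R^{n+1}$ such that
$f^\lambda=0$ for $\lambda$ outside some compact subset of $\R\setminus\{0\}$. It is
dense in $L^2\cap L^p$ for $1<p<\infty$. Indeed, take $\rho\in\mathcal S(\R)$ whose
Fourier transform has compact support and equals $1$ near $0$, and let
$\rho_\epsilon=\epsilon^{-1}\rho(\cdot/\epsilon)$. The convolution in $\eta$ of a
Schwartz function $f$ with $\rho_\epsilon-\rho_{1/\epsilon}$ lies in $\D$. As
$\epsilon\to0$ it tends to $f$ in every $L^r$, $1<r<\infty$, because $\rho_\epsilon$
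is an approximate identity and $\|\rho_{1/\epsilon}\|_r\to0$. Thus it suffices to
prove Theorem \ref{main} for $f\in\D$; the estimate then passes to $L^2\cap L^p$,
and $\mathcal R$ extends to $L^p$ by continuity.

The scaled Hermite functions
$\Phi_\alpha^\lambda(\xi)=|\lambda|^{n/4}\Phi_\alpha(|\lambda|^{1/2}\xi)$ form an
orthonormal basis of eigenfunctions of $H(\lambda)$, with eigenvalues
$m=(2|\alpha|+n)|\lambda|$. Recall that the Hermite expansion is an isomorphism of
$\mathcal S(\R^n)$ onto the space of rapidly decreasing sequences
\cite[Appendix to V.3]{ReS}. After rescaling $\xi$, it follows that $f\in\D$ exactly
when the coefficients $(f^\lambda,\Phi_\alpha^\lambda)$ are smooth in $\lambda$, are
supported in a common compact subset of $\R\setminus\{0\}$, and decrease rapidly in
$\alpha$, uniformly in $\lambda$, together with each $\lambda$-derivative. The powers
$G^\sigma$ and the Poisson semigroup $P_t=e^{-t\sqrt G}$ multiply these coefficients
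by $m^\sigma$ and $e^{-t\sqrt m}$, and $m$ is bounded away from $0$ on the supports.
Hence these operators preserve $\D$, as do $T$ and the $X_k$. For the same reason, if
$f\in\D$, then $P_tf(x)$ is smooth on $\R^{n+1}\times[0,\infty)$ and decreases
rapidly in $(x,t)$ with all its derivatives. This justifies the integrations by parts
below.

The pointwise inequality $|\dv h|\le\sqrt{2n}\,|\nabla h|$ cannot be improved, but a
computation of Bochner type removes the dimension in $L^2$.

\begin{lem}\label{l2}
For Schwartz functions $\phi,\psi:\R^{n+1}\to\C$ and $h:\R^{n+1}\to\C^{2n}$,
\begin{itemize}
\item[$(i)$] $\displaystyle|\langle T\phi,\psi\rangle|\le
\frac1n\int_{\R^{n+1}}|\nabla\phi|\,|\nabla\psi|\,dx$;
\item[$(ii)$] $\|\dv h\|_2^2\le2\,\|\nabla h\|_2^2$.
\end{itemize}
\end{lem}

\begin{proof}
Summing \eqref{comm} over $j$ and integrating by parts, we get
$$n\langle T\phi,\psi\rangle=\sum_{j=1}^n\big(\langle X_j\phi,X_{n+j}\psi\rangle
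-\langle X_{n+j}\phi,X_j\psi\rangle\big),$$
and $(i)$ follows from the Cauchy--Schwarz inequality in $\C^{2n}$. Two integrations
by parts give $\langle X_kh_k,X_lh_l\rangle=\langle X_lh_k,X_kh_l\rangle
+\langle[X_k,X_l]h_k,h_l\rangle$. Therefore
$$\|\dv h\|_2^2=\sum_{k,l=1}^{2n}\langle X_lh_k,X_kh_l\rangle
+2\RE\sum_{j=1}^n\langle Th_j,h_{n+j}\rangle .$$
The first term is at most $\|\nabla h\|_2^2$ by Cauchy--Schwarz. By $(i)$, the second
is at most
$\frac2n\sum_j\|\nabla h_j\|_2\|\nabla h_{n+j}\|_2\le\frac1n\|\nabla h\|_2^2$.
\end{proof}

\section{A representation by Poisson integrals}

Define $J$ on $\C^{2n}=\C^n\times\C^n$ by $J(a,b)=(b,-a)$. It is unitary and
$J^*=-J$. Let $K=TG^{-1}$, which maps $\D$ into $\D$.

\begin{prop}\label{rep}
For $f,\phi\in\D$ and $g\in\D^{2n}$,
\begin{multline}\label{rep1}
\langle\nabla G^{-1/2}f,g\rangle=2\int_0^\infty\Big(
\langle\partial_tP_tf,\dv P_tg\rangle-\langle\nabla P_tf,\partial_tP_tg\rangle\\
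-\langle\partial_tP_tKf,\dv P_tJg\rangle\Big)\,t\,dt
\end{multline}
and
\begin{equation}\label{rep2}
\langle Kf,\phi\rangle=4\int_0^\infty\langle TP_tf,P_t\phi\rangle\,t\,dt .
\end{equation}
\end{prop}

\begin{proof}
Both formulas are instances of $\gamma(0)=\int_0^\infty\gamma''(t)\,t\,dt$. For
\eqref{rep2} take $\gamma(t)=\langle P_{2t}Kf,\phi\rangle$. As $T$ commutes with
functions of $G$, we have $\gamma''(t)=4\langle TP_tf,P_t\phi\rangle$.

For \eqref{rep1}, note that \eqref{comm} gives $[G,X_j]=2X_{n+j}T$ and
$[G,X_{n+j}]=-2X_jT$, that is,
$$G\nabla=\nabla G+2J\nabla T .$$
Put $U=P_tG^{-1/2}f$, $v=P_tg$ and $\gamma(t)=\langle\nabla U,v\rangle$, and let
primes denote derivatives in $t$. Since $U''=GU$ and $v''=Gv$,
$$\langle\nabla U,v''\rangle=\langle G\nabla U,v\rangle
=\langle\nabla U'',v\rangle+2\langle J\nabla TU,v\rangle .$$
Consequently
\begin{align*}
\gamma''&=2\langle\nabla U'',v\rangle+2\langle\nabla U',v'\rangle
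+2\langle J\nabla TU,v\rangle\\
&=-2\langle U'',\dv v\rangle+2\langle\nabla U',v'\rangle+2\langle TU,\dv Jv\rangle .
\end{align*}
It remains to substitute $U''=-\partial_tP_tf$, $U'=-P_tf$ and
$TU=-\partial_tP_tKf$.
\end{proof}

\section{A bilinear estimate}

A single inequality controls all the integrals of the previous section. On the half
space $\Omega=\R^{n+1}\times(0,\infty)$ we use the measure $d\mu=t\,dx\,dt$ and the
full gradient $\tn=(X_0,X_1,\dots,X_{2n})$, where $X_0=\partial_t$.

\begin{prop}\label{bil}
There is an absolute constant $C_0$ such that, for $f\in\D$ and $g\in\D^{2n}$, the
functions $u=P_tf$ and $v=P_tg$ satisfy
$$\int_\Omega|\tn u|\,\big(|\tn v|+|\dv v|\big)\,d\mu\le C_0(p+q)\|f\|_p\|g\|_q .$$
\end{prop}

\begin{proof}
Call the integrand $Q$. We may assume that $\|f\|_p=\|g\|_q=1$. Fix, once and for
all, a smooth nondecreasing function $\theta$ on $[0,\infty)$ which vanishes on
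$[0,2]$, satisfies $\theta(r)=r$ on $[3,6]$, and is constant on $[7,\infty)$. Let $M$
be an upper bound for $\theta$ and $\theta'$. On $\C\times\C^{2n}$, regarded as a real
Euclidean space, consider the smooth function $\Psi$ and its gradient $F$ given by
$$\Psi(z)=\int_0^{|z|}\theta(r)\,dr,\qquad F(z)=\theta(|z|)\frac{z}{|z|}.$$
The Hessian $F'(z)$ of $\Psi$ has the eigenvalues $\theta'(|z|)$ and
$\theta(|z|)/|z|$. Both lie in $[0,M]$, so
$|F'(z)\zeta|^2\le M\,F'(z)\zeta\cdot\zeta$ for every vector $\zeta$. Also, for
$z=(z_1,z_2)\in\C\times\C^{2n}$,
\begin{equation}\label{size}
\Psi(z)\le M(|z|-2)_+\le M(|z_1|-1)_++M(|z_2|-1)_+ .
\end{equation}

For $s>0$ let $w_s=(s^{-1/p}u,\,s^{-1/q}v)$. This function is annihilated by
$\partial_t^2-G=\sum_{k=0}^{2n}X_k^2$, so the chain rule gives
$$|\tn(F\circ w_s)|^2\le M\sum_{k=0}^{2n}F'(w_s)X_kw_s\cdot X_kw_s
=M(\partial_t^2-G)(\Psi\circ w_s).$$
Since $w_s$ tends to $0$ at infinity, $F\circ w_s$ and $\Psi\circ w_s$ have compact
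support in $\overline\Omega$. For any $\varphi\in C_c^\infty(\overline\Omega)$,
integration by parts shows that
$\int_\Omega(\partial_t^2-G)\varphi\,d\mu=\int\varphi(x,0)\,dx$. Together with
\eqref{size}, this yields
\begin{equation}\label{energy}
\int_\Omega|\tn(F\circ w_s)|^2d\mu\le
M^2\int_{\R^{n+1}}\Big((s^{-1/p}|f|-1)_++(s^{-1/q}|g|-1)_+\Big)dx .
\end{equation}

Now write $F\circ w_s=(a,b)$, with $a$ scalar and $b$ taking values in $\C^{2n}$. On
the open set $E_s=\{(x,t)\in\Omega:3<|w_s|<6\}$ we have $a=s^{-1/p}u$ and
$b=s^{-1/q}v$. We use $1/p+1/q=1$, then Cauchy--Schwarz and Lemma \ref{l2}$(ii)$ for
each $b(\cdot,t)$, and find
\begin{equation}\label{level}
\begin{split}
\frac1s\int_{E_s}Q\,d\mu&=\int_{E_s}|\tn a|\,\big(|\tn b|+|\dv b|\big)\,d\mu\\
&\le(1+\sqrt2)\,\|\tn a\|_{L^2(\mu)}\|\tn b\|_{L^2(\mu)}
\le2\int_\Omega|\tn(F\circ w_s)|^2d\mu .
\end{split}
\end{equation}
For $y\ge0$ we have $\int_0^\infty(s^{-1/p}y-1)_+\,ds=(q-1)y^p$, and similarly with
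$p$ and $q$ interchanged. Hence \eqref{energy} and \eqref{level}, integrated in $s$,
give
$$\int_\Omega Q(x,t)\bigg(\int_{\{s\,:\,(x,t)\in E_s\}}\frac{ds}{s}\bigg)d\mu
\le2M^2(p+q-2).$$

Fix a point at which $u\ne0$. As $s$ runs over $(0,\infty)$, the number $|w_s|$
decreases continuously and strictly from $\infty$ to $0$, whereas $s|w_s|$ increases.
So the inner integral is over an interval $(s_1,s_2)$ with $6s_1\le3s_2$, and it is
at least $\log2$. On the set where $u=0$ we have $\tn u=0$, and so $Q=0$, almost
everywhere. The proposition follows with $C_0=2M^2/\log2$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\D$ and $B=C_0(p+q)$. For $\phi\in\D$ we use \eqref{rep2}, Lemma
\ref{l2}$(i)$ and Proposition \ref{bil} with $g=(\phi,0,\dots,0)$ to get
$$|\langle Kf,\phi\rangle|\le\frac4n\int_\Omega|\nabla P_tf|\,|\nabla P_t\phi|\,d\mu
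\le\frac{4B}{n}\|f\|_p\|\phi\|_q .$$
As $\D$ is dense in $L^q$, this means that $\|Kf\|_p\le\frac{4B}{n}\|f\|_p$.

Next let $g\in\D^{2n}$. Proposition \ref{bil} for the pair $(f,g)$ bounds the first
two terms of \eqref{rep1} together, and for the pair $(Kf,Jg)$ it bounds the third.
Since $|Jg|=|g|$,
$$|\langle\nabla G^{-1/2}f,g\rangle|\le2B\big(\|f\|_p+\|Kf\|_p\big)\|g\|_q .$$
Taking the supremum over $\|g\|_q\le1$ and using \eqref{grad}, we conclude that
\[
\|\mathcal Rf\|_p\le2\sqrt2\,B\Big(1+\frac{4B}{n}\Big)\|f\|_p .\qedhere
\]
\end{proof}

\end{document}
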